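\documentclass[11pt,oneside]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bE{\mathbb{E}}\def\bP{\mathbb{P}}\def\bR{\mathbb{R}}
\def\cE{\mathcal{E}}\def\cG{\mathcal{G}}\def\cK{\mathcal{K}}\def\cL{\mathcal{L}}
\def\sA{\mathsf{A}}\def\sB{\mathsf{B}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{Optimal drift tests for a stochastic heat equation:\\
all asymptotic regimes, and composite alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

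\begin{document}
\maketitle

\begin{abstract}
\noindent
We test the drift coefficient of a fractional stochastic heat equation with additive noise, given $N$ Fourier modes on $[0,T]$. For a simple alternative we construct an explicit test that is asymptotically the most powerful for every order of the operator, every dimension, every initial condition, every joint behavior of $N$ and $T$ under which the information diverges, and all levels down to the exponentially small ones. We characterize the optimal thresholds, and the classes that contain an optimal test. For composite alternatives we prove that no test is asymptotically the most powerful against two values of the drift, and we determine which losses are attainable. As $N\to\infty$, a likelihood ratio test tuned to the wrong alternative loses a factor at least exponential in $N$. The optimal loss is exponential in $\sqrt N$, and we find the sharp constant.
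\end{abstract}

\tableofcontents

\section{Introduction}
This paper is concerned with testing hypotheses about the drift coefficient $\theta$ of a stochastic heat equation with operator $(-\Delta)^\beta$ on a domain in $\bR^d$. The data are the first $N$ Fourier modes of one trajectory, recorded continuously on $[0,T]$. Estimation in this scheme goes back to Huebner, Khasminskii and Rozovskii \cite{HKR}; see the survey \cite{C}. The study of tests was initiated by Cialenco and Xu \cite{CX}. They call a sequence of tests asymptotically the most powerful in a class if its Type~II error is the smallest in that class up to a factor $1+o(1)$. This error is exponentially small, so the requirement is delicate. For a fixed level, zero initial data and a simple alternative, they constructed such tests in two regimes: $T\to\infty$ with $N$ fixed, and $N\to\infty$ with $T$ fixed and $\beta/d\ge1/2$. The last condition excludes the usual heat equation in dimension three. They left joint asymptotics and composite hypotheses for future work. Their sequel \cite{CX2} gives finite sample error bounds for tests that are not claimed to be optimal. Joint asymptotics have since been obtained for the maximum likelihood estimator \cite{CDK,DA}, but we know of no corresponding result on optimal tests.

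Our first main result, Theorem~\ref{th:main}, removes the restrictions of \cite{CX} for simple alternatives. One explicit test is optimal for all $\beta>0$ and $d\ge1$, for arbitrary initial data, along any sequence of pairs $(N,T)$ with diverging information, and for levels that may decay at any exponential rate below the critical one. For a fixed level the threshold has a closed form. It shows that the condition $\beta/d\ge1/2$ is needed for the test of \cite{CX}: without it, that test loses a factor $\exp(\mathrm{const}\cdot N^{1/2-\beta/d})$ at any level below $1/2$.

One would then like a single test that is optimal against all $\theta>\theta_0$. Our second main result, Theorem~\ref{th:comp}, shows that none exists, even for two alternatives, and describes all losses that can be attained. When $N\to\infty$, the best loss is of order $\sqrt N$ on the logarithmic scale, while a likelihood ratio test tuned to another alternative has a loss of order at least $N$.

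For simple alternatives we use the saddlepoint method of Daniels \cite{D} and the statistic $r^*$ of Barndorff-Nielsen \cite{BN}, with the change of variables known from that theory \cite{J}. What has to be supplied is a bound on the remainder that is uniform in $N$, $T$ and the initial data. We obtain it from a bound on a covariance operator, instead of expanding the cumulant generating function in $T$ or in $N$ as in \cite{BR,CX}. For independent observations, exact asymptotics of the Neyman--Pearson test are due to Strassen \cite{S} and Moulin \cite{M}; see also \cite{LK}. For composite alternatives we combine the classical reduction to Bayes tests \cite{B} with a local limit theorem conditioned on the terminal values of the modes. The closest work known to us is that of Huang and Moulin \cite{HM}, on the error probabilities attainable against several alternatives with i.i.d.\ data.

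Section~\ref{sec:setting} describes the model. The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. The Appendix contains two quoted theorems and the proof of a technical lemma.

The results on composite alternatives assume a fixed level, zero initial data and a time horizon bounded away from zero. For $N\to\infty$ they give the leading term of the logarithm of the loss. We do not treat finer asymptotics or vanishing levels in that problem.

\section{Mathematical Setting}\label{sec:setting}
Let $\Delta$ be the Dirichlet Laplacian on a smooth bounded domain in $\bR^d$. Denote its orthonormal eigenfunctions by $h_k$ and its eigenvalues by $-\lambda_k^2$, where $0<\lambda_1\le\lambda_2\le\dots$. By Weyl's law, $\lambda_k\asymp k^{1/d}$. As in \cite{CX}, the equation is
\[
dU+\theta(-\Delta)^\beta U\,dt=\sigma\sum_{k\ge1}\lambda_k^{-\gamma}h_k\,dw_k(t),\qquad U(0)=U_0 .
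\]
Here $\theta,\beta,\sigma>0$, $\gamma\ge0$, the $w_k$ are independent Brownian motions, and $U_0$ is deterministic and known. We only use the modes $u_k=(U,h_k)$, which satisfy $du_k=-\theta\lambda_k^{2\beta}u_k\,dt+\sigma\lambda_k^{-\gamma}dw_k$, so the regularity of $U_0$ plays no role. Put
\[
\tau_k=\lambda_k^{2\beta}T,\qquad v_k(t)=\sigma^{-1}\lambda_k^{\beta+\gamma}u_k(t\lambda_k^{-2\beta}),\qquad x_k=v_k(0).
\]
Then $dv_k=-\theta v_k\,dt+dW_k$ on $[0,\tau_k]$, with independent Brownian motions $W_k$. All sums over $k$ run from $1$ to $N$. We set
\[
M=\sum_k\lambda_k^{2\beta},\quad n=MT,\quad J=\sum_k\min(\tau_k,\tau_k^2),\quad
X=\sum_kv_k(\tau_k)^2,\quad Y=\sum_k\int_0^{\tau_k}v_k(t)^2dt .
\]
Let $\bP_\theta$ be the law of the observation. By Girsanov's theorem and It\^o's formula, $L(\theta_0,\theta)=d\bP_\theta/d\bP_{\theta_0}$ is given by
\begin{equation}\label{eq:L}
\ln L(\theta_0,\theta)=-\frac{\theta-\theta_0}{2}\Big(X-n-\sum_kx_k^2\Big)-\frac{\theta^2-\theta_0^2}{2}\,Y .
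\end{equation}

Limits are taken along an arbitrary sequence of pairs $(N,T)$, whose index we suppress. The basic assumption is $J\to\infty$. It holds in particular if
\begin{equation}\label{eq:regime}
T\ge T_0>0\quad\text{and}\quad N+T\to\infty,
\end{equation}
which includes both regimes of \cite{CX}. Write $e_k=e^{-2\theta_0\tau_k}$. Under \eqref{eq:regime}, Weyl's law gives
\begin{equation}\label{eq:regime2}
J\asymp n\to\infty,\qquad N/n\to0,\qquad \sum_k(1+\tau_k)e_k=O(1).
\end{equation}
The positive constants $c_0$ and $C$ may change from line to line and never depend on $N$, $T$ or $U_0$. We write $a\asymp b$ if $c_0b\le a\le Cb$. The standard normal density and distribution function are $\varphi$ and $\Phi$, and $z_\alpha=\Phi^{-1}(1-\alpha)$.

\section{Hypothesis Testing}\label{sec:results}
\subsection{Formulation of the problem}
We first test $\mathscr H_0:\theta=\theta_0$ against $\mathscr H_1:\theta=\theta_1$, where $\theta_1\ne\theta_0$. Write $\bP_i=\bP_{\theta_i}$, $\bE_i$ for the corresponding expectation, and $\ell=\ln L(\theta_0,\theta_1)$. A test is a rejection region $R$. Its size is $\bP_0(R)$, and its Type~II error at $\theta$ is $\cE_\theta(R)=1-\bP_\theta(R)$. Let $\cE^*_\theta(\alpha)$ be the least Type~II error at $\theta$ among tests of size at most $\alpha$. It is attained by the Neyman--Pearson test.

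\begin{definition}[\cite{CX}]
Let $\cK$ be a class of sequences of tests. A sequence $(R^*)\in\cK$ is \emph{asymptotically the most powerful} in $\cK$ against $\theta$ if $\liminf\cE_\theta(R)/\cE_\theta(R^*)\ge1$ for all $(R)\in\cK$.
\end{definition}

For levels $\alpha=\alpha_{N,T}$ and tolerances $\eta=\eta_{N,T}>0$, we consider the classes
\[
\cK_\alpha(\eta)=\Big\{(R):\ \limsup\frac{\bP_0(R)-\alpha}{\alpha\,\eta}\le0\Big\}.
\]
Because the level may vary, these contain all classes used in \cite{CX}. For example, their class $\cK^\sharp_\alpha(\delta)$ has level $\alpha+\alpha_1(\delta)T^{-1/2}$ and tolerance $T^{-1/2}$.

\subsection{Statement of main results}
\subsubsection{Simple alternatives}
Put $\rho=\theta_1/\theta_0-1$ and $\nu=\theta_1^2/\theta_0^2-1$. Fix a compact interval $I$ that contains $[0,1]$ in its interior and on which $1+\nu s>0$. By Lemma~\ref{lem:cgf} below, the function $K(s)=\ln\bE_0e^{s\ell}$ is
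\begin{equation}\label{eq:K}
K(s)=\sum_k\Big[\frac{\vartheta-\omega}{2}\Big(\tau_k+x_k^2-\frac{x_k^2e^{-2\omega\tau_k}}{p_k}\Big)-\frac12\ln p_k\Big],
\end{equation}
where $\vartheta=\theta_0(1+\rho s)$, $\omega=\theta_0\sqrt{1+\nu s}$ and $p_k=1+\frac{\vartheta-\omega}{2\omega}(1-e^{-2\omega\tau_k})$. Let $V=K''(0)$. The same lemma gives $V\ge c_0J$. For $i=0,1$ define
\[
r_i(s)=\sgn(s-i)\sqrt{2\big((s-i)K'(s)-K(s)\big)},\qquad
r_i^*(s)=r_i(s)+\frac1{r_i(s)}\ln\frac{(s-i)\sqrt{K''(s)}}{r_i(s)},
\]
with $r_i^*(i)$ defined by continuity. We begin with the two errors of a likelihood ratio test.

\begin{theorem}\label{th:errors}
If $J$ is large enough, then $r_0^*$ and $r_1^*$ are strictly increasing on $I$, and for $s\in I$
\begin{align*}
\bP_0\big(\ell\ge K'(s)\big)&=\Phi\big(-r_0^*(s)\big)\big(1+O(V^{-1})\big),\\
\bP_1\big(\ell<K'(s)\big)&=\Phi\big(r_1^*(s)\big)\big(1+O(V^{-1})\big).
\end{align*}
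The implied constants and the required size of $J$ depend only on $\theta_0$, $\theta_1$ and $I$.
\end{theorem}

We call the levels $\alpha$ \emph{admissible} if
\[
\limsup\alpha<1\qquad\text{and}\qquad\limsup\frac{\ln(1/\alpha)}{K'(1)}<1 .
\]
Here $K'(1)\asymp V$ is the Kullback--Leibler divergence of $\bP_1$ from $\bP_0$. For admissible levels and large $J$, the equation $r_0^*(s)=z_\alpha$ has a unique solution $s_\alpha\in I$. We set
\[
c_\alpha=K'(s_\alpha),\qquad R^\star=\{\ell\ge c_\alpha\},\qquad h=\sqrt{\frac{1+\ln(1/\alpha)}{V}},\qquad \cK_\alpha^\sharp=\cK_\alpha(h).
\]

\begin{theorem}\label{th:main}
Let $\beta>0$, $d\ge1$ and $U_0$ be arbitrary. Assume that $J\to\infty$ and that the levels are admissible. Then the following hold against $\theta_1$.
\begin{enumerate}[(i)]
\item $(R^\star)$ is asymptotically the most powerful in $\cK_\alpha^\sharp$. Moreover,
\[
\bP_0(R^\star)=\alpha\big(1+O(V^{-1})\big),\qquad \cE_{\theta_1}(R^\star)=\cE^*_{\theta_1}(\alpha)\big(1+O(V^{-1/2})\big),
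\]
and
\begin{equation}\label{eq:typeII}
\cE_{\theta_1}(R^\star)=\frac{\exp\big(K(s_\alpha)+(1-s_\alpha)c_\alpha\big)}{(1-s_\alpha)\sqrt{2\pi K''(s_\alpha)}}\big(1+O(V^{-1})\big).
\end{equation}
\item The tests $\{\ell\ge c\}$, $c=c_{N,T}$, are asymptotically the most powerful in $\cK_\alpha^\sharp$ if and only if $c-c_\alpha\to0$.
\item Let $\eta\le1$. The class $\cK_\alpha(\eta)$ contains an asymptotically most powerful test, of any form, if and only if $\eta=O(h)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:closed}
Let $J\to\infty$ and let $\alpha$ stay in a compact subset of $(0,1)$. Then
\begin{gather}
c_\alpha=K'(0)+z_\alpha\sqrt V+\frac{K'''(0)}{6V}(z_\alpha^2-1)+O(V^{-1/2}),\label{eq:CF}\\
\cE^*_{\theta_1}(\alpha)=\varphi(z_\alpha)V^{-1/2}e^{c_\alpha}\big(1+O(V^{-1/2})\big).\label{eq:strassen}
\end{gather}
If in addition $U_0=0$ and \eqref{eq:regime} holds, then, with $\chi=\rho^2(8+16\rho+5\rho^2)/32$,
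\begin{equation}\label{eq:closed}
c_\alpha=-\frac{\rho^2\theta_0MT}{4}+\frac{\rho^2}{8}\sum_k(1-e_k)+z_\alpha\sqrt{\frac{\nu^2\theta_0MT}{8}-\chi N}+\frac\nu4(1-z_\alpha^2)+o(1).
\end{equation}
\end{corollary}

By Theorem~\ref{th:main}(ii), dropping the remainder in \eqref{eq:CF} or \eqref{eq:closed} leaves an asymptotically most powerful test.

\begin{remark}
Let $U_0=0$ and $\theta_1>\theta_0$, fix $T$ and $\alpha$, and let $N\to\infty$. The logarithm of the threshold in \cite[Theorem~3.7]{CX} equals \eqref{eq:closed} without the term $\chi N$, up to $O(1)$.\footnote{We follow the version of \cite{CX} dated May 22, 2014. The bounded terms agree with the size expansion given there, except that the series $\sum_ke_k$ in their function $\Phi_1^\delta$ should carry a minus sign; compare \eqref{eq:mean}.} It therefore exceeds $c_\alpha$ by
\[
\frac{z_\alpha\chi N}{\nu\sqrt{\theta_0MT/2}}\,(1+o(1))+O(1),\qquad\text{where }\chi>0\text{ and }N/\sqrt M\asymp N^{1/2-\beta/d}.
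\]
If $\beta/d<1/2$ and $\alpha<1/2$, then \eqref{eq:hazard} below shows that the Type~II error of that test is at least $\exp(c_0N^{1/2-\beta/d})\,\cE^*_{\theta_1}(\alpha)$.
\end{remark}

\begin{remark}
The hypotheses of Theorem~\ref{th:main} are close to necessary. For $U_0=0$, \eqref{eq:mean} gives $-K'(0)\asymp J$, and the data processing inequality gives $(1-\alpha)\ln(1/\cE^*_{\theta_1}(\alpha))\le-K'(0)+\ln2$. So at a fixed level the Type~II error can vanish only if $J\to\infty$. Also, if $J\to\infty$ and $\liminf\ln(1/\alpha)/K'(1)>1$, then Theorem~\ref{th:errors} with $s$ slightly above $1$ shows that the power of every test of size at most $\alpha$ tends to zero.
\end{remark}

\subsubsection{Composite alternatives}
In this part $U_0=0$, the level $\alpha$ is fixed, and \eqref{eq:regime} holds. The class $\cK_\alpha^\sharp$ then consists of the tests with $\bP_0(R)\le\alpha+o(n^{-1/2})$, whatever the alternative. For $\theta>\theta_0$ define
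\[
\cL_\theta(R)=\ln\frac{\cE_\theta(R)}{\cE_\theta^*(\alpha)},\qquad a_\theta=\frac1{\theta+\theta_0},\qquad b_\theta=\frac{\theta^2-\theta_0^2}{2},\qquad \xi=X-\bE_0X .
\]
We call $\cL_\theta(R)$ the \emph{loss} of $R$ at $\theta$. Let $\cG$ be the set of nonincreasing functions on $\bR$ with Lipschitz constant at most $1/(2\theta_0)$.

\begin{definition}
Let $\Theta\subset(\theta_0,\infty)$ be nonempty. A function $\kappa:\Theta\to[0,\infty)$ is \emph{attainable} if there is $(R)\in\cK_\alpha^\sharp$ such that $\limsup N^{-1/2}\cL_\theta(R)\le\kappa(\theta)$ for every $\theta\in\Theta$.
\end{definition}

\begin{theorem}\label{th:comp}
\begin{enumerate}[(i)]
\item Let $N\to\infty$, with any $T\ge T_0$, and let $Z$ be standard normal. Then $\kappa$ is attainable if and only if
\begin{equation}\label{eq:crit}
\bE\sup_{\theta\in\Theta}\Big(\frac{Z}{\sqrt2\,\theta_0(\theta+\theta_0)}-\frac{2\kappa(\theta)}{\theta^2-\theta_0^2}\Big)\le0 .
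\end{equation}
\item Let $N$ be fixed and $T\to\infty$. Put $\xi_\infty=(Z_1^2+\dots+Z_N^2-N)/(2\theta_0)$, with independent standard normal $Z_k$. Then $\kappa$ is attainable if and only if some $g\in\cG$ satisfies $\bE g(\xi_\infty)=0$ and
\begin{equation}\label{eq:crit2}
\bE\exp\big(-b_\theta(a_\theta\xi_\infty+g(\xi_\infty))\big)\le e^{\sqrt N\kappa(\theta)}\quad\text{for all }\theta\in\Theta .
\end{equation}
\end{enumerate}
In both cases an attainable $\kappa$ is attained by tests of size exactly $\alpha$.
\end{theorem}

\begin{corollary}\label{cor:comp}
\begin{enumerate}[(i)]
\item No sequence of tests is asymptotically the most powerful in $\cK_\alpha^\sharp$ against two distinct alternatives $\theta_1,\theta_2>\theta_0$.
\item Let $N\to\infty$, and let $R^\circ=\{Y\le y+(\bE_0X-X)^+/(2\theta_0)\}$, with $y$ chosen so that $\bP_0(R^\circ)=\alpha$. Then
\[
\limsup\frac{\cL_\theta(R^\circ)}{\sqrt N}\le\frac{\theta^2-\theta_0^2}{8\sqrt\pi\,\theta_0^2}\qquad\text{for all }\theta>\theta_0 .
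\]
No sequence in $\cK_\alpha^\sharp$ satisfies these inequalities with a constant smaller than $1/(8\sqrt\pi)$.
\end{enumerate}
\end{corollary}

Likelihood ratio tests do much worse than $R^\circ$ away from the alternative they are built for.

\begin{proposition}\label{prop:LR}
Let $N\to\infty$ and $\theta,\theta_1>\theta_0$. Let $R$ be a likelihood ratio test against $\theta_1$ of size $\alpha+o(n^{-1/2})$, such as $R^\star$. Put $\varrho=\frac{(\theta-\theta_0)(\theta-\theta_1)}{2\theta_0(\theta_0+\theta_1)}$. Then
\[
\lim\frac{\cL_\theta(R)}{N}=\Gamma(\varrho):=\begin{cases}-\frac12\big(\varrho+\ln(1-\varrho)\big),&\varrho<1,\\ +\infty,&\varrho\ge1,\end{cases}
\]
and this limit is positive whenever $\theta\ne\theta_1$.
\end{proposition}

\begin{remark}
The process $v_k^2$ solves $d\mathsf x=(1-2\theta\mathsf x)dt+2\sqrt{\mathsf x}\,d\widetilde W$. By Theorem~\ref{th:comparison}, the laws $\bP_\theta$ can be coupled so that $X$ and $Y$ are nonincreasing in $\theta$. Hence a test $\{Y\le g(X)\}$ with $g$ nonincreasing has a nondecreasing power function. All tests that we construct for alternatives above $\theta_0$ are of this form, so the results persist for the null hypothesis $\theta\le\theta_0$. In particular, $R^\star$ minimizes the worst Type~II error over $\theta\ge\theta_1$ up to a factor $1+O(V^{-1/2})$.
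\end{remark}

\section{Proofs of the main results}\label{sec:proofs}
Both parts rest on the following lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:quad}
Let $\nu\ne0$, and let $I$ be a compact interval that contains $0$ in its interior and on which $1+\nu s>0$. Let $G$ be a Gaussian element of a separable Hilbert space, with any mean and with covariance operator of norm at most $|\nu|$. Let $S=S_0-\frac12\sgn(\nu)\|G\|^2$ with $S_0\in\bR$, and put
\[
K(s)=\ln\bE e^{sS},\qquad V=\Var S,\qquad V_0=\Var\big(\tfrac12\|G-\bE G\|^2\big).
\]
Then $V_0\le V$, and the following hold with constants that depend only on $\nu$ and $I$.
\begin{enumerate}[(a)]
\item On $I$ we have $K''\asymp V$ and $|K'''|+|K^{(4)}|\le CV$.
\item If $V_0\ge C$, then $S$ has a continuous density $f\le CV^{-1/2}$, and
\[
f(K'(s))=\frac{e^{K(s)-sK'(s)}}{\sqrt{2\pi K''(s)}}\big(1+O(V^{-1})\big),\qquad s\in I .
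\]
\item If $V_0\ge C$ and $|w|\le c_0\sqrt V$, then
\[
\sqrt Vf(\bE S+w\sqrt V)=\varphi(w)\exp\big(O((1+|w|^3)V^{-1/2})\big).
\]
\end{enumerate}
\end{lemma}

\subsection{Simple alternatives: proofs}
\subsubsection{The log-likelihood ratio as a quadratic form}

\begin{lemma}\label{lem:cgf}
Formula \eqref{eq:K} holds whenever $1+\nu s>0$. Under $\bP_0$, Lemma~\ref{lem:quad} applies to $S=\ell$ with $\nu=\theta_1^2/\theta_0^2-1$, and $V_0\asymp J$. If $U_0=0$, then
\begin{align}
K'(0)&=-\frac{\rho^2\theta_0n}{4}+\frac{\rho^2}{8}\sum_k(1-e_k),\qquad K'''(0)=-\frac{3\nu^3\theta_0n}{16}+O(N),\label{eq:mean}\\
V&=\sum_k\Big[\frac{\nu^2\theta_0\tau_k}{8}-\frac{\rho\nu(2+3\rho)}{16}(1-e_k)+\frac{\rho^4}{32}(1-e_k)^2+\frac{\rho^2\nu}{4}\theta_0\tau_ke_k\Big].\label{eq:var}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:L},
\[
e^{s\ell}=L(\theta_0,\omega)\exp\Big(-\frac{\vartheta-\omega}{2}\Big(X-n-\sum_kx_k^2\Big)\Big).
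\]
Under $\bP_\omega$ the variables $v_k(\tau_k)$ are independent and normal, with mean $x_ke^{-\omega\tau_k}$ and variance $(1-e^{-2\omega\tau_k})/(2\omega)$. Since $\nu=\rho(2+\rho)$ and $2+\rho>1$, we have $\vartheta>0$ and so $p_k\ge1/2$. A Gaussian integral now gives \eqref{eq:K}.

Let $U_0=0$. We have the expansions
\[
\frac{\vartheta-\omega}{2\omega}=-\frac{\rho^2}{4}s+\frac{\rho\nu(2+3\rho)}{16}s^2+O(s^3),\qquad
e^{-2\omega\tau_k}=e_k\big(1-\nu\theta_0\tau_ks+O(s^2)\big).
\]
They give the formulas for $K'(0)$ and $V$. The formula for $K'''(0)$ follows because the derivatives of $\ln p_k$ at $0$ are bounded uniformly in $\tau_k$.

For general $U_0$, \eqref{eq:L} shows that $\ell=S_0-\frac12\sgn(\nu)\|G\|^2$, where
\[
G=\big(|\theta_1^2-\theta_0^2|^{1/2}v_k,\ |\theta_1-\theta_0|^{1/2}v_k(\tau_k)\big)_{k\le N}\in\bigoplus_k\big(L^2[0,\tau_k]\oplus\bR\big).
\]
The centered process $v_k-\bE_0v_k$ is the image of white noise under the map $w\mapsto\phi$ defined by $\phi'+\theta_0\phi=w$, $\phi(0)=0$. For $w\in L^2[0,\tau_k]$,
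\begin{equation}\label{eq:energy}
\|w\|^2=\|\phi'\|^2+\theta_0^2\|\phi\|^2+\theta_0\phi(\tau_k)^2 .
\end{equation}
Since $|\rho|\le|\nu|$, it follows that $|\theta_1^2-\theta_0^2|\|\phi\|^2+|\theta_1-\theta_0|\phi(\tau_k)^2\le|\nu|\|w\|^2$. The modes are independent, so the covariance of $G$ has norm at most $|\nu|$.

Finally, $V_0$ is the variance of $\ell$ for $U_0=0$, so it is given by \eqref{eq:var}. The summand is a continuous function of $\tau_k>0$, and it is positive, being the variance of a nonconstant variable. It is asymptotic to $\rho^2\theta_0^2\tau_k^2/2$ at zero and to $\nu^2\theta_0\tau_k/8$ at infinity. Thus $V_0\asymp J$.
\end{proof}

\subsubsection{Uniform sharp large deviations}

\begin{proof}[Proof of Theorem~\ref{th:errors}]
We work on a slightly larger interval $[s_-,s_+]$, which contains $I$ in its interior and on which $1+\nu s>0$. Define positive functions $D$, $D_0$, $D_1$ by
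\[
D(s)^2=\frac{K''(s)}{V},\qquad D_i(s)^2=2\int_0^1w\,D\big(i+w(s-i)\big)^2dw .
\]
By Lemma~\ref{lem:quad}(a), they are bounded away from zero, and they are bounded together with their first two derivatives. Since $K(0)=K(1)=0$, we have $r_i(s)^2=2\int_i^s(t-i)K''(t)dt$. Hence
\begin{equation}\label{eq:r}
r_i=\sqrt V(s-i)D_i,\qquad r_i'=\sqrt V\,\frac{D^2}{D_i}\asymp\sqrt V,\qquad
\psi_i:=r_i^*-r_i=\frac{\ln(D/D_i)}{\sqrt V(s-i)D_i}.
\end{equation}
The function $\ln(D/D_i)$ vanishes at $i$ and has two bounded derivatives. Therefore
\begin{equation}\label{eq:psi}
|\psi_i|+|\psi_i'|\le CV^{-1/2},\qquad (r_i^*)'=r_i'\big(1+O(V^{-1})\big),\qquad\varphi(r_i^*)\asymp\varphi(r_i).
\end{equation}
In particular, $r_i^*$ is strictly increasing when $J$ is large.

Let $f_i$ be the density of $\ell$ under $\bP_i$, so that $f_1(c)=e^cf_0(c)$. Lemma~\ref{lem:quad}(b) gives
\begin{equation}\label{eq:dens}
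f_i(K'(s))=\varphi(r_i(s))K''(s)^{-1/2}\big(1+O(V^{-1})\big).
\end{equation}
By \eqref{eq:r}, $\sqrt{K''}=r_i'e^{-r_i\psi_i}$. Also $\varphi(r_i)e^{-r_i\psi_i}=\varphi(r_i^*)e^{\psi_i^2/2}$. With \eqref{eq:psi} we obtain
\begin{equation}\label{eq:change}
f_i(K'(s))K''(s)=\varphi(r_i^*(s))\,(r_i^*)'(s)\big(1+O(V^{-1})\big).
\end{equation}
Integrating over $[s,s_+]$ with $i=0$ yields
\[
\bP_0\big(K'(s)\le\ell<K'(s_+)\big)=\big[\Phi(-r_0^*(s))-\Phi(-r_0^*(s_+))\big]\big(1+O(V^{-1})\big).
\]
Chernoff's inequality gives $\bP_0(\ell\ge K'(s_+))\le e^{-r_0(s_+)^2/2}$, and $\Phi(-r_0^*(s_+))$ is at most $C$ times this bound. Put $\bar s=\max I$. For $s\in I$,
\[
\Phi(-r_0^*(s))\ge\Phi(-r_0^*(\bar s))\ge c_0V^{-1/2}e^{-r_0(\bar s)^2/2},\qquad r_0(s_+)^2-r_0(\bar s)^2\ge c_0V .
\]
So both terms at $s_+$ are exponentially small relative to $\Phi(-r_0^*(s))$, and the first formula follows.

For the second formula, integrate \eqref{eq:change} over $[s_-,s]$ with $i=1$. Then argue in the same way at the left endpoint, using $\bP_1(\ell<K'(s_-))\le e^{-r_1(s_-)^2/2}$ and $r_1(s_-)^2-r_1(\min I)^2\ge c_0V$.
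\end{proof}

\subsubsection{Optimal thresholds and optimal classes}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We have $K'(1)=r_0(1)^2/2\asymp V$, and $z_\alpha^2\le2\ln(1/\alpha)$ when $z_\alpha\ge0$. Admissibility therefore gives $-C\le z_\alpha\le r_0(1)-c_0\sqrt V$. By \eqref{eq:r} and \eqref{eq:psi}, $s_\alpha$ exists and is unique for large $J$, and
\[
-CV^{-1/2}\le s_\alpha\le1-c_0 .
\]
Put $\sA(c)=\bP_0(\ell\ge c)$ and $\sB(c)=\bP_1(\ell<c)$. If $|c-c_\alpha|\le\sqrt V$, then $c=K'(s)$ with $|s-s_\alpha|\le CV^{-1/2}$. Thus $r_0^*(s)=z_\alpha+O(1)$ and $-r_1^*(s)\asymp\sqrt V$. Recall that $\varphi(z)/\Phi(-z)\asymp1+|z|$ for $z\ge-C$, and note that $1+|z_\alpha|\asymp h\sqrt V$. Theorem~\ref{th:errors}, \eqref{eq:psi} and \eqref{eq:dens} then give
\begin{equation}\label{eq:hazard}
-(\ln\sA)'(c)\asymp h,\qquad(\ln\sB)'(c)\asymp1,\qquad\text{for }|c-c_\alpha|\le\sqrt V .
\end{equation}

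Theorem~\ref{th:errors} also gives $\sA(c_\alpha)=\alpha(1+O(V^{-1}))$. Let $c^*$ be the exact threshold, so that $\sA(c^*)=\alpha$ and $\sB(c^*)=\cE^*_{\theta_1}(\alpha)$. Since $V^{-1/2}\le h\le C$, \eqref{eq:hazard} implies
\[
|c^*-c_\alpha|\le C(Vh)^{-1}\le CV^{-1/2},\qquad \sB(c_\alpha)=\sB(c^*)\big(1+O(V^{-1/2})\big).
\]
At $s=s_\alpha$ we have $-r_1^*\asymp\sqrt V$, so by the asymptotics of Mills' ratio and \eqref{eq:r},
\[
\Phi(r_1^*)=\frac{\varphi(r_1^*)}{|r_1^*|}\big(1+O(V^{-1})\big)=\frac{\varphi(r_1)}{(1-s)\sqrt{K''(s)}}\big(1+O(V^{-1})\big).
\]
This proves \eqref{eq:typeII}. The optimality claim in (i) is a special case of (ii).

(ii) Let $c-c_\alpha\to0$, or equivalently $c-c^*\to0$. By \eqref{eq:hazard}, $\sA(c)=\alpha(1+o(h))$ and $\sB(c)/\sB(c^*)\to1$. Take $(R)\in\cK_\alpha^\sharp$ and $\epsilon>0$. Since $\sA(c^*-\epsilon)\ge\alpha(1+c_0\epsilon h)$, eventually $\bP_0(R)\le\sA(c^*-\epsilon)$. By the Neyman--Pearson lemma,
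\[
\cE_{\theta_1}(R)\ge\sB(c^*-\epsilon)\ge e^{-C\epsilon}\sB(c^*).
\]
As $\epsilon$ is arbitrary, $\{\ell\ge c\}$ is asymptotically the most powerful.

Conversely, if $c\le c^*-\epsilon$ infinitely often, then $\sA(c)\ge\alpha(1+c_0\epsilon h)$ infinitely often, and the tests do not belong to $\cK_\alpha^\sharp$. If $c\ge c^*+\epsilon$ infinitely often, then $\sB(c)\ge e^{c_0\epsilon}\sB(c^*)$ infinitely often, and they are beaten by $\{\ell\ge c^*\}$.

(iii) If $\eta=O(h)$, then $\cK_\alpha(\eta)\subset\cK_\alpha^\sharp$. The tests $\{\ell\ge c^*\}$ belong to $\cK_\alpha(\eta)$ and are optimal by (ii).

Otherwise $h=o(\eta)$ along a subsequence. Take any $(R)\in\cK_\alpha(\eta)$ and put $\alpha'=\max(\alpha,\bP_0(R))=\alpha(1+o(\eta))$. The levels $\alpha'$ are admissible, and their tolerance is comparable with $h$. Let $\sA(c')=\alpha'$. By \eqref{eq:hazard} for $\alpha'$, along the subsequence
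\[
\sA(c'-1)\le\alpha'e^{Ch}=\alpha(1+o(\eta)),\qquad \sB(c'-1)\le e^{-c_0}\sB(c')\le e^{-c_0}\cE_{\theta_1}(R).
\]
Replacing $R$ by $\{\ell\ge c'-1\}$ along the subsequence gives a member of $\cK_\alpha(\eta)$ that beats $(R)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
Now $z_\alpha=O(1)$ and $s=s_\alpha=O(V^{-1/2})$. Put $\Lambda=K'''(0)/V=O(1)$. Then $D=1+\Lambda s/2+O(s^2)$ and $D_0=1+\Lambda s/3+O(s^2)$. By \eqref{eq:r},
\[
z_\alpha=\sqrt Vs+\frac{\Lambda(2Vs^2+1)}{6\sqrt V}+O(V^{-1}),\qquad\text{so}\qquad
Vs=z_\alpha\sqrt V-\frac{\Lambda(2z_\alpha^2+1)}{6}+O(V^{-1/2}).
\]
Substituting into $K'(s)=K'(0)+Vs+\Lambda Vs^2/2+O(V^{-1/2})$ gives \eqref{eq:CF}. Formula \eqref{eq:strassen} follows from Theorem~\ref{th:main}(i), because $K(s)-sc_\alpha=-r_0(s)^2/2=-z_\alpha^2/2+O(V^{-1/2})$.

If $U_0=0$ and \eqref{eq:regime} holds, then \eqref{eq:regime2}, \eqref{eq:mean} and \eqref{eq:var} give $V=\nu^2\theta_0n/8-\chi N+O(1)$ and $\Lambda/6=-\nu/4+O(N/n)$. This proves \eqref{eq:closed}.
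\end{proof}

\subsection{Composite alternatives: proofs}
Throughout this section $U_0=0$, $\alpha$ is fixed and \eqref{eq:regime} holds. Constants may depend on $\theta$. Let $\zeta_k=v_k(\tau_k)$ and $\zeta=(\zeta_1,\dots,\zeta_N)$. Under $\bP_0$ the $\zeta_k$ are independent centered normal variables with variances $(1-e_k)/(2\theta_0)$. Hence $\bE_0\xi^2\le CN$. If $g\in\cG$ and $\bE_0g(\xi)=0$, then
\begin{equation}\label{eq:g}
|g(0)|\le C\sqrt N,\qquad\bE_0g(\xi)^2\le CN .
\end{equation}
Note that for fixed $N$ the symbol $o(\sqrt N)$ means $o(1)$.

\subsubsection{Conditioning on the terminal values}
Let $\varsigma^2$ be the variance of $Y$ under $\bP_0$, and let $y_\alpha$ be its $\alpha$-quantile. By Lemma~\ref{lem:cgf}, $Y+a_\theta X$ has variance of order $n$. Since $\bE_0\xi^2=o(n)$, we get $\varsigma^2\asymp n$.

\begin{lemma}\label{lem:cond}
Eventually $Y$ has a conditional density $f(\cdot\mid\zeta)$ under $\bP_0$. The random function $F(t)=\varsigma f(y_\alpha+t\mid\zeta)/\varphi(z_\alpha)$ is bounded by $C$, and for every $A>0$:
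\begin{enumerate}[(a)]
\item $\sup_{|t|\le A\sqrt N}|F(t)-1|\to0$ in $\bP_0$-probability;
\item if $N\to\infty$, then $F(t)\ge e^{-o(N)}$ uniformly for $X\le AN$ and $|t|\le AN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Gaussian regression gives $v_k=B_k+\zeta_km_k$. Here $B=(B_k)$ is centered Gaussian and independent of $\zeta$, and
\[
m_k(t)=\frac{\sinh\theta_0t}{\sinh\theta_0\tau_k}\le e^{-\theta_0(\tau_k-t)},\qquad\text{so}\qquad\|m_k\|^2\le\frac1{2\theta_0}.
\]
By \eqref{eq:energy}, the covariance of $v=(v_k)$ in $\bigoplus_kL^2[0,\tau_k]$ has norm at most $\theta_0^{-2}$. The covariance of $B$ is smaller. So Lemma~\ref{lem:quad} applies to $S=Y$, with $G=\sqrt2\,v$ and $\nu=-2\theta_0^{-2}$, both unconditionally and given $\zeta$. Unconditionally, part (c) and Scheff\'e's lemma show that $Y$ is asymptotically normal. Thus $(y_\alpha-\bE_0Y)/\varsigma\to-z_\alpha$.

Given $\zeta$, the mean and the variance of $Y$ are
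\[
\mu(\zeta)=\bE_0\|B\|^2+\sum_k\zeta_k^2\|m_k\|^2,\qquad
V(\zeta)=\Var\|B\|^2+4\sum_k\zeta_k^2\,\bE_0\langle B_k,m_k\rangle^2 .
\]
The coefficients of $\zeta_k^2$ are bounded. Hence $\mu(\zeta)-\bE_0Y$ is $O(N+X)$ and has variance $O(N)$. By the law of total variance, $\Var\|B\|^2=\varsigma^2+O(N)$, and so $V(\zeta)=\varsigma^2+O(N+X)$. The conditional value of $V_0$ is $\Var\|B\|^2$, which is asymptotic to $\varsigma^2$. Lemma~\ref{lem:quad}(b) now gives the existence of the density and the bound $F\le C$.

Put $w=(y_\alpha+t-\mu(\zeta))/\sqrt{V(\zeta)}$ and recall that $N=o(n)$. In case (a), $V(\zeta)/\varsigma^2\to1$ and $w\to-z_\alpha$ in probability, uniformly in $t$. So (a) follows from Lemma~\ref{lem:quad}(c). In case (b), $V(\zeta)\asymp n$ and $|w|\le C(1+N/\sqrt n)=o(\sqrt n)$. The same lemma gives $F(t)\ge c_0\exp(-CN^2/n)=e^{-o(N)}$.
\end{proof}

\begin{lemma}\label{lem:loss}
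Let $g=g_{N,T}\in\cG$ satisfy $\bE_0g(\xi)=0$, and suppose that $R=\{Y\le y+g(\xi)\}$ has size $\alpha+o(n^{-1/2})$. Then for each $\theta>\theta_0$,
\begin{equation}\label{eq:loss}
\cL_\theta(R)=\ln\bE_0\Big[H\exp\big(-b_\theta(a_\theta\xi+g(\xi))\big)\Big]+o(\sqrt N),
\end{equation}
where $0\le H\le C$ and $H\to1$ in $\bP_0$-probability. If $N\to\infty$, then for every $A$ we have $H\ge e^{-o(N)}$ uniformly on $\{X\le AN\}$.
\end{lemma}

\begin{proof}
For any $t_0\in\bR$, conditioning on $\zeta$ gives
\[
\bP_0\big(Y\le y_\alpha+t_0+g(\xi)\big)-\alpha=\frac{\varphi(z_\alpha)}{\varsigma}\,\bE_0\int_0^{t_0+g(\xi)}F(t)\,dt .
\]
Take $t_0=\pm\epsilon\sqrt N$. By \eqref{eq:g}, $g(\xi)/\sqrt N$ is uniformly integrable. Lemma~\ref{lem:cond} then shows that the expectation on the right is $\sqrt N(\pm\epsilon+o(1))$. The left side is monotone in $t_0$, and $\varsigma\asymp\sqrt n$. The assumption on the size therefore forces $y':=y-y_\alpha=o(\sqrt N)$.

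By \eqref{eq:L}, $L(\theta_0,\theta)=Q\exp(-b_\theta(Y-y_\alpha+a_\theta\xi))$, with a nonrandom $Q>0$ that does not depend on the test. Integrate this over the complement of $R$, conditionally on $\zeta$, and substitute $Y=y+g(\xi)+t$. We get
\begin{equation}\label{eq:E}
\cE_\theta(R)=\frac{Q\varphi(z_\alpha)}{b_\theta\varsigma}\,e^{-b_\theta y'}\,\bE_0\Big[He^{-b_\theta(a_\theta\xi+g(\xi))}\Big],\qquad
H=\int_0^\infty b_\theta e^{-b_\theta t}F(y'+g(\xi)+t)\,dt .
\end{equation}
The properties of $H$ follow from \eqref{eq:g} and Lemma~\ref{lem:cond}. For the lower bound, restrict the integral to $t\le1$.

The Neyman--Pearson test against $\theta$ is of the form considered, with $g(x)=-a_\theta x$. For this test the expectation in \eqref{eq:E} is $\bE_0H$, which tends to $1$. Dividing the two instances of \eqref{eq:E} proves \eqref{eq:loss}.
\end{proof}

\subsubsection{Reduction to Lipschitz boundaries}

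\begin{lemma}\label{lem:bayes}
Let $\Theta'\subset(\theta_0,\infty)$ be finite and $(R)\in\cK_\alpha^\sharp$. Then there are tests $R'$ as in Lemma~\ref{lem:loss} such that eventually $\cE_\theta(R')\le\cE_\theta(R)$ for all $\theta\in\Theta'$.
\end{lemma}

\begin{proof}
Put $\alpha'=\max(\alpha,\bP_0(R))=\alpha+o(n^{-1/2})$. The randomized tests $\phi$ of size at most $\alpha'$ form a convex, weak$^*$ compact subset of $L^\infty(\bP_0)$. Apply Theorem~\ref{th:minimax} to
\[
\sum_{\theta\in\Theta'}w_\theta\big(\cE_\theta(\phi)-\cE_\theta(R)\big),
\]
where $w$ ranges over the probability vectors on $\Theta'$. Let $(\phi^*,w^*)$ be a saddle point. The value is at most zero, because $R$ is among the tests. Hence $\cE_\theta(\phi^*)\le\cE_\theta(R)$ for all $\theta\in\Theta'$. Also, $\phi^*$ is most powerful against the mixture $\sum w^*_\theta\bP_\theta$.

The density of this mixture with respect to $\bP_0$ has the form $\sum_\theta q_\theta e^{-b_\theta(Y+a_\theta\xi)}$, with $q_\theta\ge0$ not all zero. As a function of $Y\in\bR$ it decreases strictly from $\infty$ to $0$. Its level sets are thus graphs $Y=\tilde g(\xi)$, and they are null sets by Lemma~\ref{lem:cond}. Implicit differentiation shows that $-\tilde g'$ is a convex combination of the numbers $a_\theta\in(0,1/(2\theta_0))$, so $\tilde g\in\cG$. By the Neyman--Pearson lemma, $\phi^*$ has size $\alpha'$ and is almost surely the indicator of a set $\{Y\le\tilde g(\xi)\}$. It remains to put $y=\bE_0\tilde g(\xi)$ and $g=\tilde g-y$.
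\end{proof}

\subsubsection{Attainable losses}

\begin{proof}[Proof of Theorem~\ref{th:comp}(i)]
By the central limit theorem and \eqref{eq:regime2}, $\xi/\sqrt N$ converges in law to a centered normal variable $W$ with variance $1/(2\theta_0^2)$. It is also bounded in $L^2$. For nonempty $\Theta'\subset\Theta$ put
\[
G_{\Theta'}(x)=\sup_{\theta\in\Theta'}\big(-a_\theta x-\kappa(\theta)/b_\theta\big).
\]
This function is finite and belongs to $\cG$. By the symmetry of $W$, condition \eqref{eq:crit} says that $\bE G_\Theta(W)\le0$.

Assume this condition. Let $g(x)=\sqrt N\big(G_\Theta(x/\sqrt N)-\bE_0G_\Theta(\xi/\sqrt N)\big)$, and choose $y$ so that $R=\{Y\le y+g(\xi)\}$ has size $\alpha$. Since $\bE_0G_\Theta(\xi/\sqrt N)\to\bE G_\Theta(W)\le0$, for each $\theta\in\Theta$ we have, uniformly in $x$,
\[
-b_\theta\big(a_\theta x+g(x)\big)\le\sqrt N\big(\kappa(\theta)+o(1)\big).
\]
By \eqref{eq:loss} and $H\le C$, the function $\kappa$ is attained.

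Conversely, let $\kappa$ be attainable and let $\Theta'\subset\Theta$ be finite. By Lemma~\ref{lem:bayes}, it is attained on $\Theta'$ by tests as in Lemma~\ref{lem:loss}. The functions $g(\sqrt Nx)/\sqrt N$ belong to $\cG$ and are bounded at $0$ by \eqref{eq:g}. Along a subsequence they converge locally uniformly to some $G\in\cG$, and $\bE G(W)=0$ by uniform integrability.

Fix $x\in\bR$ and $\epsilon>0$. The event $\{|\xi/\sqrt N-x|\le\epsilon,\ H\ge1/2\}$ has probability bounded away from zero. Restricting the expectation in \eqref{eq:loss} to this event gives
\[
\kappa(\theta)\ge-b_\theta\big(a_\theta x+G(x)\big)-C\epsilon,\qquad\theta\in\Theta' .
\]
Hence $G\ge G_{\Theta'}$, and $\bE G_{\Theta'}(W)\le0$. Finally, there are increasing finite sets $\Theta'$ along which $G_{\Theta'}$ increases to $G_\Theta$ at every rational point, and then everywhere by the Lipschitz bound. Monotone convergence gives $\bE G_\Theta(W)\le0$.
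\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comp}(ii)]
Here $e_k\to0$, so $\xi$ converges in law to $\xi_\infty$. Suppose that $g$ is as in the statement. Put $\xi'=X-N/(2\theta_0)$. The difference $\xi-\xi'$ is nonrandom and tends to zero, and $\bE_0g(\xi')\to0$. Apply Lemma~\ref{lem:loss} to the test of size $\alpha$ with boundary $g(\xi')-\bE_0g(\xi')$. This gives
\[
\cL_\theta(R)=\ln\bE_0[H\,\Xi]+o(1),\qquad\Xi=\exp\big(-b_\theta(a_\theta\xi'+g(\xi'))\big).
\]
The density of $\zeta$ is at most $\prod_k(1-e_k)^{-1/2}=1+o(1)$ times the density of its limit law. By \eqref{eq:crit2}, $\Xi$ is therefore uniformly integrable, and $\limsup\bE_0\Xi\le e^{\sqrt N\kappa(\theta)}$. Since $H$ is bounded and tends to $1$ in probability, $\bE_0[|H-1|\,\Xi]\to0$. Thus $\kappa$ is attained.

Conversely, let $\kappa$ be attainable. The set $\cG_0=\{g\in\cG:\bE g(\xi_\infty)=0\}$ is compact for locally uniform convergence. By Fatou's lemma, each inequality in \eqref{eq:crit2} defines a closed subset of $\cG_0$. So it suffices to satisfy these inequalities for $\theta$ in a finite set $\Theta'$. Take the tests given by Lemma~\ref{lem:bayes}. By \eqref{eq:g}, their functions $g_{N,T}$ converge locally uniformly along a subsequence to some $g\in\cG$, and $g\in\cG_0$ by uniform integrability. Along this subsequence $(H,\xi,g_{N,T}(\xi))$ converges in law to $(1,\xi_\infty,g(\xi_\infty))$. Fatou's lemma in \eqref{eq:loss} yields \eqref{eq:crit2} for $\theta\in\Theta'$.
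\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comp}]
(i) If such a sequence existed, $\kappa=0$ would be attainable on $\{\theta_1,\theta_2\}$. After passing to a subsequence, either $N\to\infty$ or $N$ is constant. In the first case \eqref{eq:crit} fails, because $\bE\max(a_{\theta_1}Z,a_{\theta_2}Z)>0$. In the second case, \eqref{eq:crit2} and the strict Jensen inequality force $g(\xi_\infty)=-a_{\theta_i}\xi_\infty$ almost surely for both $i=1,2$. This is impossible.

(ii) Take $\Theta=(\theta_0,\infty)$ and $\kappa(\theta)=\kappa_0(\theta^2-\theta_0^2)$. Then $G_\Theta(x)=(-x)^+/(2\theta_0)-2\kappa_0$. Since $\bE(-W)^+=1/(2\sqrt\pi\,\theta_0)$, condition \eqref{eq:crit} reads $\kappa_0\ge1/(8\sqrt\pi\,\theta_0^2)$. The test constructed in the proof of Theorem~\ref{th:comp}(i) is $R^\circ$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:LR}]
Lemma~\ref{lem:loss} with $g(x)=-a_{\theta_1}x$ gives $\cL_\theta(R)=\ln\bE_0[He^{\theta_0\varrho\xi}]+o(\sqrt N)$. For $\varrho<1$,
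\[
\ln\bE_0e^{\theta_0\varrho\xi}=\sum_k\Gamma\big(\varrho(1-e_k)\big)=N\Gamma(\varrho)+O(1).
\]
Together with $H\le C$, this gives the upper bound. Under the law tilted by $e^{\theta_0\varrho\xi}$, the ratio $X/N$ tends in probability to $1/(2\theta_0(1-\varrho))$. For large $A$, restricting the expectation to $\{X\le AN\}$ therefore changes it by a factor $1+o(1)$. On that event $H\ge e^{-o(N)}$, which gives the lower bound.

Now let $\varrho\ge1$ and $0<\varrho'<1$. Under the law tilted by $e^{\theta_0\varrho'\xi}$, the event $\{\xi\ge0,\ X\le AN\}$ has probability tending to one if $A$ is large. On this event $He^{\theta_0\varrho\xi}\ge e^{-o(N)}e^{\theta_0\varrho'\xi}$. Hence $\liminf\cL_\theta(R)/N\ge\Gamma(\varrho')$, and we let $\varrho'\uparrow1$.
\end{proof}

\appendix
\section{Appendix}
\subsection{Known results}

\begin{theorem}[Minimax theorem, \cite{Sion}]\label{th:minimax}
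A real function on the product of two nonempty compact convex subsets of topological vector spaces has a saddle point if it is affine and continuous in each variable separately.
\end{theorem}

\begin{theorem}[Comparison theorem, {\cite[Chapter IX, \S3]{RY}}]\label{th:comparison}
Let $\mathsf x^1$ and $\mathsf x^2$ solve $d\mathsf x^i=b_i(\mathsf x^i)dt+2\sqrt{|\mathsf x^i|}\,dW$, with the same initial value and the same Brownian motion. If $b_1$ and $b_2$ are Lipschitz and $b_1\le b_2$, then almost surely $\mathsf x^1_t\le\mathsf x^2_t$ for all $t$.
\end{theorem}

\subsection{Proof of Lemma~\ref{lem:quad}}
Diagonalizing the covariance, we write $\|G\|^2=\sum_j(|\nu_j|^{1/2}Z_j+\mu_j)^2$. Here the $Z_j$ are independent standard normal, each $\nu_j$ lies between $0$ and $\nu$, and $\sum_j(|\nu_j|+\mu_j^2)<\infty$. For complex $z$ with real part in $I$,
\[
K(z)=S_0z-\frac12\sum_j\Big[\ln(1+z\nu_j)+\frac{\sgn(\nu)\,z\mu_j^2}{1+z\nu_j}\Big],\qquad
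K''(z)=\sum_j\Big[\frac{\nu_j^2}{2(1+z\nu_j)^2}+\frac{|\nu_j|\mu_j^2}{(1+z\nu_j)^3}\Big].
\]
Thus $V_0=\frac12\sum_j\nu_j^2$ and $V=V_0+\sum_j|\nu_j|\mu_j^2$. For $s\in I$ we have $1+s\nu_j\asymp1$, and $|1+(s+it)\nu_j|\ge c_0$ for all real $t$. This proves (a), and also
\begin{equation}\label{eq:K4}
|K'''(s+it)|+|K^{(4)}(s+it)|\le CV .
\end{equation}

Let $\Psi(t)=\exp(K(s+it)-K(s)-itK'(s))$. It is the characteristic function of $S-K'(s)$ under the law tilted by $e^{sS}$. With $\tilde\nu_j=\nu_j/(1+s\nu_j)$,
\[
-\ln|\Psi(t)|=\frac14\sum_j\ln(1+\tilde\nu_j^2t^2)+\frac{t^2}{2}\sum_j\frac{|\nu_j|\mu_j^2}{(1+s\nu_j)^3(1+\tilde\nu_j^2t^2)} .
\]
Choose a constant $A$ with $|\tilde\nu_j|\le A$ for all $j$ and $s\in I$. By concavity, $\ln(1+\tilde\nu_j^2t^2)\ge(\tilde\nu_j/A)^2\ln(1+A^2t^2)$. Using also $\ln(1+x)\ge x/(1+x)$, we get
\[
-\ln|\Psi(t)|\ge c_0V_0\ln(1+A^2t^2)+\frac{c_0Vt^2}{1+A^2t^2}.
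\]
When $V_0$ is large, it follows that
\begin{equation}\label{eq:Psi}
|\Psi(t)|\le e^{-c_0Vt^2}\quad\text{for }|t|\le1,\qquad\int_{|t|>1}|\Psi(t)|\,dt\le Ce^{-c_0V}.
\end{equation}
Fourier inversion with $s=0$ shows that $S$ has a continuous density $f\le CV^{-1/2}$. For general $s\in I$ it gives
\[
f(K'(s))=e^{K(s)-sK'(s)}\,\frac1{2\pi}\int_\bR\Psi(t)\,dt .
\]

By \eqref{eq:K4}, $\Psi(t)=\exp(-K''(s)t^2/2+E(t))$, where $E(t)=-iK'''(s)t^3/6+O(Vt^4)$ and $|E(t)|\le CV|t|^3$. We use the inequality $|e^E-1-E|\le\frac12|E|^2\max(1,|e^E|)$ together with \eqref{eq:Psi}. For $|t|\le1$ this yields
\[
\Psi(t)=e^{-K''(s)t^2/2}\Big(1-\frac{iK'''(s)t^3}{6}\Big)+O\big((Vt^4+V^2t^6)e^{-c_0Vt^2}\big).
\]
The odd term integrates to zero over $[-1,1]$, and the remainder integrates to $O(V^{-3/2})$. Hence $\int_\bR\Psi\,dt=\sqrt{2\pi/K''(s)}\,(1+O(V^{-1}))$, which proves (b).

If $|w|\le c_0\sqrt V$, then by (a) the equation $K'(s)=K'(0)+w\sqrt V$ has a solution $s\in I$, and $s=w/\sqrt V+O(w^2/V)$. Consequently,
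\[
sK'(s)-K(s)=\frac{w^2}{2}+O\big(|w|^3V^{-1/2}\big),\qquad\ln\frac{K''(s)}{V}=O\big(|w|V^{-1/2}\big).
\]
Substituting these into (b) gives (c). \qed

\end{document}
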